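\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Car}{\mathrm{Car}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp endpoint bounds for Christ--Journ\'e commutators]{Sharp endpoint bounds for maximal and variational Christ--Journ\'e commutators of all orders}
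\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove weak type $(1,1)$ maximal, jump and variation inequalities for the truncations of the Christ--Journ\'e commutator of order $n$ on $\R^d$, $d\ge2$. The kernel may be a Calder\'on--Zygmund kernel or a rough kernel with angular part in $L\log L$. The constants are $O(\log n)$ for real symbols and $O(n)$ for complex symbols, and both rates are optimal. The weak type inequalities also hold when the product of segment averages is replaced by any $C^2$ function of them.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $d\geq2$ and let $K:\R^d\setminus\{0\}\to\C$ be measurable. We assume that there are $A>0$, $\varepsilon\in(0,1)$ and a function $\Omega\ge0$ on $S^{d-1}$ such that
\begin{align}
&|K(r\theta)|\le \Omega(\theta)r^{-d},\qquad \int_{S^{d-1}}\Omega\log(e+\Omega)\,d\theta\le A,\label{size}\\
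&|K((r+t)\theta)-K(r\theta)|\le\Omega(\theta)|t|^{\varepsilon}r^{-d-\varepsilon},\qquad 2|t|<r,\label{reg}\\
&\Big|\int_{r<|x|<R}K(x)\,dx\Big|\le A,\qquad 0<r<R.\label{canc}
\end{align}
Regularity is required only along rays. A Calder\'on--Zygmund kernel with bounded Fourier transform satisfies these conditions with $\Omega$ constant; for \eqref{canc}, test it against a difference of two dilates of a bump function. So does a kernel homogeneous of degree $-d$ whose restriction to the sphere is in $L\log L$ and has mean zero. The latter also satisfies
\begin{equation}\label{canc0}
\int_{r<|x|<R}K(x)\,dx=0,\qquad 0<r<R.
\end{equation}

For a bounded Borel function $a$ put $m_a(x,y)=\int_0^1a(tx+(1-t)y)\,dt$. The truncated $d$-commutator of order $n$ with symbols $\vec a=(a_1,\dots,a_n)$ is
\[
T_r[\vec a]f(x)=\int_{|x-y|>r}K(x-y)\prod_{i=1}^nm_{a_i}(x,y)\,f(y)\,dy .
\]
For $f\in L^p$, $1\le p<\infty$, and almost every $x$, this integral converges absolutely for all $r>0$. (Separate the cases $\Omega\le|x-y|^\delta$ and $\Omega>|x-y|^\delta$, with $\delta$ small.)

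These operators are the higher dimensional counterparts of the Calder\'on commutators \cite{Cal,CMM}. For Calder\'on--Zygmund kernels, Christ and Journ\'e \cite{CJ} proved $L^p$ bounds, $1<p<\infty$, of size $O(n^{2+\delta})$. Seeger, Smart and Street \cite{SSS} obtained $O(n^2\log^3n)$ and also allowed unbounded symbols. For $d=1$, $K(x)=1/x$ and one real symbol repeated $n$ times, Hern\'andez, Mateu and Prat \cite{HMP} recently found an $L^2$ bound independent of $n$.

Less is known at $p=1$, because $m_a(x,y)$ has no pointwise regularity transversal to the segment. For $n=1$ the weak type $(1,1)$ inequality is due to Grafakos and Honz\'ik \cite{GH} in the plane and to Seeger \cite{Se14} in all dimensions. Seeger asked about the maximal truncations and about nonlinear functions of $m_a$. Bhojak, Kundu and Shrivastava \cite{BKS} settled the maximal problem for $n=1$. Lai \cite{Lai} then proved the weak type bound for every $n$, for the operator itself and with unspecified dependence on $n$. All these results concern Calder\'on--Zygmund kernels. For rough kernels the weak type bound was known under the restriction $a,\widehat a\in L^1$ \cite{DL,LLS}, and \cite{LLS} records the case $n=1$, $a\in L^\infty$ as open even for bounded $\Omega$. Endpoint jump and variation inequalities for rough convolution operators, that is, for constant symbols, were proved in \cite{BS}.

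\subsection{Main results}
For a function $u$ on a subset of $\R$, let $\cN_\lambda(u)$ be the supremum of the integers $L$ for which there are $r_1<r_1'\le\dots\le r_L<r_L'$ with $|u(r_i')-u(r_i)|>\lambda$ for all $i$. Let $V_q(u)$ be the supremum of $(\sum_i|u(r_{i+1})-u(r_i)|^q)^{1/q}$ over increasing sequences. We apply both to $r\mapsto T_r[\vec a]f(x)$, and we write $T^*[\vec a]f=\sup_{r>0}|T_r[\vec a]f|$. Set
\[
\mathfrak c_n=\begin{cases}\log(n+1)&\text{if }a_1,\dots,a_n\text{ are real-valued},\\ n&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{main}
Let $K$ satisfy \eqref{size}--\eqref{canc}, let $n\ge1$ and $\|a_i\|_\infty\le1$. There is $C=C(d,\varepsilon,A)$ such that
\begin{equation}\label{weakmax}
\|T^*[\vec a]f\|_{L^{1,\infty}}\le C\,\mathfrak c_n\|f\|_1.
\end{equation}
If \eqref{canc0} holds, then also
\begin{align}
\sup_{\lambda>0}\big\|\lambda\,\cN_\lambda(T_r[\vec a]f)^{1/2}\big\|_{L^{1,\infty}}&\le C\,\mathfrak c_n\|f\|_1,\label{weakjump}\\
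\|V_q(T_r[\vec a]f)\|_{L^{1,\infty}}&\le C_qC\,\mathfrak c_n\|f\|_1,\qquad q>2.\label{weakvar}
\end{align}
\end{theorem}

Some condition beyond \eqref{canc} is needed for the last two estimates, as $K(x)=|x|^{-d+i}$ with constant symbols shows. The dependence on $n$ cannot be improved in any of the three estimates, since it is already attained by a single truncation.

\begin{theorem}\label{sharp}
\textup{(i)} Let $K\not\equiv0$ be real, continuous, homogeneous of degree $-d$ and of mean zero on the sphere. For all large $n$ there are $r>0$ and an indicator function $a$ such that $\|T_r[a,\dots,a]\|_{L^1\to L^{1,\infty}}\ge c_K\log n$.

\textup{(ii)} For all large $n$ there are a smooth Calder\'on--Zygmund kernel satisfying \eqref{size}--\eqref{canc0} with constants independent of $n$, a number $r>0$ and a function $a$ with $|a|=1$ such that $T_r[a,\dots,a]$ has norm at least $c_dn$ from $L^1$ to $L^{1,\infty}$ and on every $L^p$.
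\end{theorem}

The proof of Theorem \ref{main} does not use multilinearity.

\begin{theorem}\label{nonlinear}
Let $a\in L^\infty(\R^d;\R^{d'})$ and $F\in C^2(\R^{d'})$. The conclusions of Theorem \ref{main} hold with $\prod_im_{a_i}$ replaced by $F(m_a)$, and with $\mathfrak c_n$ replaced by a constant depending on $F$, $d'$ and $\|a\|_\infty$.
\end{theorem}

\begin{coro}\label{cor}
Under the hypotheses of \eqref{weakmax}, $\sup_r\|T_r[\vec a]\|_{L^p\to L^p}\le C_pC\,\mathfrak c_n$ for $1<p<\infty$. If $\lim_{r\to0}\int_{r<|x|<1}K$ exists, then $\lim_{r\to0}T_r[\vec a]f$ exists almost everywhere for every $f\in L^1$. The convergence also holds for the operators of Theorem \ref{nonlinear}.
\end{coro}

For bounded symbols this lowers the bound $n^2\log^3n$ of \cite{SSS} to $n$, and to $\log n$ in the real case. We do not determine the optimal growth on $L^2$ for real symbols.

\subsection{Methodology of the proof}
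\begin{enumerate}
\item We first prove $L^2$ estimates, without using those of \cite{CJ,SSS}. The symbol and the input function are smoothed together, one scale at a time. Each step produces a Littlewood--Paley term and a defect in Jensen's inequality. If the Hessian of $F$ is dominated by that of a bounded convex function, the defects telescope. This is a discrete relative of the heat flow Bellman method (see \cite{PV}). The real product has such a majorant with a bound independent of $n$. For complex symbols a stopping time argument removes a remaining factor $\log n$.
\item After a Calder\'on--Zygmund decomposition we replace the symbol by a smoothed one, and control the error by the microlocal method of Seeger \cite{Se96}. Smoothing the symbol at a scale tied to each cube and estimating the error microlocally is also the strategy of Lai \cite{Lai}. We bound the error in absolute value in $L^2$, with exponential decay, so it is insensitive to truncation.
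\item For the remaining operator we sort the scales into generations and apply the Rademacher--Menshov inequality, following \cite{KL,BS,BKS}.
\end{enumerate}

\begin{lemma}[Rademacher--Menshov; see \cite{LL}]\label{RM}
For $z_0,\dots,z_{2^L}\in\C$,
\[
V_2(z)\le\sqrt2\sum_{m=0}^L\Big(\sum_{0\le p<2^m}|z_{(p+1)2^{L-m}}-z_{p2^{L-m}}|^2\Big)^{1/2}.
\]
\end{lemma}

This follows by splitting each interval into dyadic intervals, at most two of each length. We also use two results of Jones, Seeger and Wright \cite[Theorem 1.1, Lemma 1.3]{JSW}. First, if $P_k$ is convolution with the dilate to scale $2^k$ of a fixed $C_c^\infty$ function, then
\begin{equation}\label{JSW1}
\sup_\lambda\|\lambda\,\cN_\lambda(P_kh:k\in\Z)^{1/2}\|_2\lesssim\|h\|_2 .
\end{equation}
Second, for $u$ on $(0,\infty)$,
\begin{equation}\label{JSW2}
\lambda\,\cN_\lambda(u)^{1/2}\lesssim\lambda\,\cN_{\lambda/3}(u(2^k):k\in\Z)^{1/2}+\Big(\sum_jV_2(u|_{[2^j,2^{j+1}]})^2\Big)^{1/2}.
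\end{equation}
Implicit constants depend only on $d,\varepsilon,A$.

\section{$L^2$-boundedness of the maximal and jump operators}\label{sec:L2}

We treat Theorems \ref{main} and \ref{nonlinear} together. Let $\cC\subset\R^{d'}$ be compact and convex, let $a:\R^d\to\cC$ be Borel, and put
\[
T_rf(x)=\int_{|v|>r}K(v)F(m_a(x,x-v))f(x-v)\,dv,\qquad T^*f=\sup_r|T_rf|.
\]

\begin{definition}
Let $M\ge\max(2,d')$ and $1\le\Lambda\le M$. We call $F\in C^2$ \emph{$(\Lambda,M)$-admissible} on $\cC$ if there is a real $\cB\in C^2$ such that, for $u\in\cC$ and $\xi\in\R^{d'}$, we have $|u|\le M$, $|F(u)|\le1$, $0\le\cB(u)\le\Lambda$ and
\[
|F''(u)[\xi,\xi]|+|F'(u)\xi|^2\le\cB''(u)[\xi,\xi]\le M|\xi|^2 .
\]
\end{definition}

Any $C^2$ function is admissible after division by a constant, with $\cB(u)=C|u|^2$.

\begin{lemma}\label{product}
For an absolute constant $C$, the function $F(u)=u_1\cdots u_n$ is $(C,Cn^2)$-admissible on $[-1,1]^n$ and $(Cn,Cn^2)$-admissible on the closed unit polydisc of $\C^n$.
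\end{lemma}

\begin{proof}
Let $\delta_i=1-|u_i|^2$ and $\rho(u)=1+\sum_i\delta_i$. Let $F_i$ and $F_{il}$, $i\ne l$, be the products with the indicated factors omitted. Since $|u_i|\le e^{-\delta_i/2}$,
\begin{equation}\label{Fsize}
|F|,\ |F_i|,\ |F_{il}|\lesssim e^{-\rho/2}.
\end{equation}
Multiplying by $1=|u_i|^2+\delta_i$ gives
\[
F_i=F\bar u_i+F_i\delta_i,\qquad F_{il}=F\bar u_i\bar u_l+F_l\bar u_i\delta_l+F_i\bar u_l\delta_i+F_{il}\delta_i\delta_l .
\]
Put $z=\sum_i\bar u_i\xi_i$, and note that $\sum_i\delta_i|\xi_i|\le\rho^{1/2}|\xi|$. Then
\[
|F''[\xi,\xi]|+|F'\xi|^2\lesssim e^{-\rho/2}(|z|^2+\rho|\xi|^2)\lesssim e^{-\rho/4}(|z|^2+|\xi|^2).
\]
The Hessian of $e^{-\rho/4}$ is $e^{-\rho/4}\big(\frac14(\operatorname{Re}z)^2+\frac12|\xi|^2\big)$. In the real case $z$ is real and we take $\cB=Ce^{-\rho/4}$. In the complex case $|z|^2\le n|\xi|^2$ and we take $\cB=Cne^{-\rho/4}$.
\end{proof}

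From now on $F$ is $(\Lambda,M)$-admissible. We put $\fA=n$ for the product on the polydisc, and $\fA=\Lambda\log M$ in all other cases. Thus $\fA\gtrsim\log M$, and $\fA\approx\mathfrak c_n$ for products. In this section we prove
\begin{align}
\|T^*f\|_2&\lesssim\fA\|f\|_2,\label{L2max}\\
\sup_\lambda\|\lambda\,\cN_\lambda(T_rf)^{1/2}\|_2&\lesssim\fA\|f\|_2\qquad\text{if \eqref{canc0} holds}.\label{L2jump}
\end{align}

\subsection*{Averaging operators}
Fix an even probability density $\varphi\in C_c^\infty(B(0,1))$. Define $\phi$ by $\widehat\phi(\xi)=\prod_{l<0}\widehat\varphi(2^l\xi)$; it is a smooth even probability density supported in the closed unit ball. Let $R_i$ and $P_i$ be convolution with $2^{-id}\varphi(2^{-i}\cdot)$ and $2^{-id}\phi(2^{-i}\cdot)$. Put $R_{i,i'}=R_i\cdots R_{i'-1}$, so that $P_{i'}=R_{i,i'}P_i$, and write $h^i=P_ih$. For $R=R_{i,i'}$ let
\begin{gather*}
\Var_Rh=R|h|^2-|Rh|^2,\qquad\Cov_R(h,h')=R(hh')-Rh\,Rh',\\
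\Gap_R\Psi(h)=R[\Psi(h)]-\Psi(Rh).
\end{gather*}
For $\cC$-valued $h$, Taylor's formula at $Rh(x)$ gives
\begin{equation}\label{gap}
|\Gap_RF(h)|\le\Gap_R\cB(h)\le M\Var_Rh,\qquad \Var_RF(h)\le4\Gap_R\cB(h).
\end{equation}
For the last inequality, use $\Var_RF(h)\le\Gap_R|F|^2(h)+2|\Gap_RF(h)|$ and $(|F|^2)''\le2\cB''$.

For a sequence $\nu=(\nu_i)$ of functions let $\|\nu\|_{\Car}=\sup_{x_0,J}2^{-Jd}\sum_{i\le J}\int_{B(x_0,2^J)}|\nu_i|$. Put
\begin{gather*}
f_i^*(x)=2^{-id}\int_{B(x,2^{i+5})}|f|,\\
\beta_i(x)=2^i\sup_{B(x,2^{i+2})}|\nabla a^i|,\qquad\gamma_i(x)=2^i\sup_{B(x,2^{i+2})}|\nabla f^i|.
\end{gather*}
The Carleson embedding theorem, and the Sobolev and Plancherel theorems, give
\begin{equation}\label{carl}
\sum_i\int|\nu_i|(f_i^*)^2\lesssim\|\nu\|_{\Car}\|f\|_2^2,\qquad\sum_i\|\gamma_i\|_2^2\lesssim\|f\|_2^2,\qquad\|(\beta_i^2)\|_{\Car}\lesssim M^2.
\end{equation}
We also use the elementary bound
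\begin{equation}\label{sinc}
\int_{S^{d-1}}\Big|\int_0^1e^{it\theta\cdot\xi}dt\Big|^2d\theta\lesssim|\xi|^{-1},
\end{equation}
and the same bound with the sphere replaced by the unit ball.

For a sequence $Y=(Y_j)$ with finitely many nonzero terms, let
\[
\|Y\|_\cJ=\Big\|\sup_k\Big|\sum_{j\ge k}Y_j\Big|\Big\|_2+\sup_\lambda\Big\|\lambda\,\cN_\lambda\Big(\sum_{j\ge k}Y_j:k\in\Z\Big)^{1/2}\Big\|_2 .
\]
Clearly $\|Y\|_\cJ\le2\|\sum_j|Y_j|\|_2$.

\begin{lemma}\label{Jlemma}
\textup{(a)} $\|\sum_mY^{(m)}\|_\cJ\le4\sum_m\|Y^{(m)}\|_\cJ$.

\textup{(b)} Fix $m<m'$. With $i=j+m$ and $R=R_{j+m,j+m'}$,
\[
\big\|(P_i(I-R^2)Y_j)_j\big\|_\cJ^2\lesssim(m'-m)\sum_j\int\Var_RY_j .
\]
\end{lemma}

\begin{proof}
(a) Normability of jump seminorms is proved in \cite{MSZ}; here is a direct argument. Let $J_m$ be the second term of $\|Y^{(m)}\|_\cJ$, let $J=\sum J_m$ and $\lambda_m=\lambda J_m/2J$. If an increment of the sum exceeds $\lambda$, then those increments of the summands which exceed their $\lambda_m$ add up to more than $\lambda/2$. With $\cN^{(m)}$ the jump function of the $m$th summand, this gives
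\[
\tfrac\lambda2\,\cN_\lambda\le\sum_m\sum_{p\ge0}2^{p+1}\lambda_m\,\cN^{(m)}_{2^p\lambda_m}.
\]
The integral of the right side is at most $8J^2/\lambda$.

(b) Suppose first that $\widehat{Z_l}=\sigma(2^l\cdot)\widehat{U_l}$ with $|\sigma(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$, and let $Z=\sum_l Z_l$. By Plancherel's theorem, $\|Z\|_2^2\lesssim\sum\|U_l\|_2^2$ and
\[
\Big\|\sum_{l\ge k}Z_l-P_kZ\Big\|_2\lesssim\sum_l2^{-|l-k|}\|U_l\|_2 .
\]
Sum the squares in $k$, and apply \eqref{JSW1} and the maximal theorem to $P_kZ$. We get $\|(Z_l)\|_\cJ^2\lesssim\sum\|U_l\|_2^2$. Now write, with $i'=j+m'$,
\[
P_i(I-R^2)Y_j=\sum_{l=i}^{i'-1}P_l(I-R_l^2)^{1/2}U_{j,l},\qquad U_{j,l}=(I-R_l^2)^{1/2}R_{i,l}Y_j .
\]
Here $\sum_l\|U_{j,l}\|_2^2=\|Y_j\|_2^2-\|RY_j\|_2^2=\int\Var_RY_j$. Apply the first case for each value of $l-j$, and then (a) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{The dyadic estimate}
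\begin{definition}
A kernel $H(x,y)$ belongs to $\cK_j(N)$ if it is supported in $|x-y|\le2^{j+2}$, is bounded by $N2^{-jd}$, and for all $y,\theta$ the function $h(r)=r^{d-1}H(y+r\theta,y)\one_{r>0}$ satisfies $\|h(\cdot+t)-h\|_{L^1(\R)}\le N(2^{-j}|t|)^\varepsilon$ for $t\in\R$.
\end{definition}

Given functions $K_j$, we write $\mathsf T_jf(x)=\int K_j(v)F(m_a(x,x-v))f(x-v)\,dv$.

\begin{proposition}\label{dyadic}
Let $N\ge2$. Suppose that finitely many $K_j$ are nonzero, that $K_j$ is supported in $2^j\le|v|\le2^{j+2}$, and that $K_j(x-y)\in\cK_j(N)$, $\|K_j\|_1\le1$ and $\int K_j=0$. Then $\|(\mathsf T_jf)\|_\cJ\lesssim\fA\log N\,\|f\|_2$.
\end{proposition}

To prove this, let $\|f\|_2=1$ and let $\ell=\lceil C_0\log(MN)\rceil$, with $C_0$ large. Put
\[
\mu^i(x,v)=m_{a^i}(x,x-v),\qquad X_j^i(x)=\int K_j(v)F(\mu^i(x,v))f^i(x-v)\,dv .
\]
Averaging operators will always act in $x$. By translation invariance, $R_{i,i'}\mu^i=\mu^{i'}$. In $L^2$, $P_iX_j^i$ tends to $\mathsf T_jf$ as $i\to-\infty$ and to $0$ as $i\to+\infty$. With $R=R_{i,i'}$ we have
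\[
P_iX_j^i-P_{i'}X_j^{i'}=P_i(I-R^2)X_j^i+P_{i'}G_j,\qquad G_j=RX_j^i-X_j^{i'},
\]
and
\begin{equation}\label{G}
G_j(x)=\int K_j(v)\Big[\Cov_R\big(F(\mu^i),f^i(\cdot-v)\big)(x)+\Gap_RF(\mu^i)(x)\,f^{i'}(x-v)\Big]dv .
\end{equation}
We telescope using $(i,i')=(j+m,j+m')$. The steps are $(m,m+1)$ for $m\ge\ell$ and for $m<-\ell$, and the single long step $(m,m')=(-\ell,\ell)$. By Lemma \ref{Jlemma} and duality, a step contributes $O((m'-m)^{1/2}\,\mathrm I+\mathrm{II})$ to $\|(\mathsf T_jf)\|_\cJ$, where
\[
\mathrm I^2=\sum_j\int\Var_RX_j^i,\qquad\mathrm{II}=\sup_{g\ge0,\ \|g\|_2=1}\ \sum_j\int|G_j|\,g^{i'} .
\]

\subsection*{Estimate for $m\ge\ell$}
Let $\Psi(u,p)=F(u)p$ and $U(z,v)=(\mu^i(z,v),f^i(z-v))$. Then $X_j^i=\int K_j\Psi(U)\,dv$ and $G_j=\int K_j\Gap_R\Psi(U)\,dv$. Since $\int K_j=0$, we may subtract the values at $v=0$ in both integrals. For $|z-x|\le2^i$, $|v|\le2^{j+2}$ and $0\le t\le1$, the two components of $\partial_tU(z,tv)$ are $O(2^{-m}\beta_i(x))$ and $O(2^{-m}\gamma_i(x))$. Those of $U(z,tv)-RU(x,tv)$ are $O(\beta_i(x))$ and $O(\gamma_i(x))$. Moreover
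\begin{equation}\label{deriv}
\partial_t\Gap_R\Psi(U(\cdot,tv))(x)=R\big[\big(\Psi'(U)-\Psi'(RU(x,tv))\big)\,\partial_tU\big](x).
\end{equation}
It follows that
\[
|X_j^i|\lesssim M2^{-m}(\beta_if_i^*+\gamma_i),\qquad|G_j|\lesssim M2^{-m}(\beta_i^2f_i^*+\beta_i\gamma_i).
\]
By \eqref{carl}, $\mathrm I+\mathrm{II}\lesssim M^32^{-m}$. The sum over $m\ge\ell$ is $O(1)$.

\subsection*{Estimate for $m=-k<-\ell$}
Here $i=j-k$ and $R=R_i$. Put
\[
W_j(x,v)^2=4^i|\nabla_x\mu^i|^2+\Var_R\mu^i,\qquad\omega_j(x)=2^{-jd}\int_{|v|\le2^{j+2}}W_j(x,v)^2\,dv .
\]
Then $W_j\lesssim M$. If $a$ is replaced by an $L^2$ function, \eqref{sinc} gives
\[
\sum_j\int\omega_j\lesssim\sum_j\int|\widehat a(\xi)|^2\,\frac{4^i|\xi|^2|\widehat\phi(2^i\xi)|^2}{2^j|\xi|}\,d\xi\lesssim2^{-k}\|a\|_2^2 .
\]
As $\omega_j(x)$ depends only on $a$ in $B(x,2^{j+3})$, we conclude that $\|\omega\|_{\Car}\lesssim M^22^{-k}$. Let
\begin{gather*}
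\delta_j=\gamma_i+|f^i-f^j|+|f^{i+1}-f^j|,\qquad u_j(x)^2=2^{-jd}\int_{B(x,2^{j+2})}\delta_j^2,\\
Z_j=\omega_j^{1/2}(u_j+f_j^*).
\end{gather*}
We have $\sum\|u_j\|_2^2\lesssim\sum\|\delta_j\|_2^2\lesssim k^2$. The mean of $\omega_j$ over any ball of radius $2^{j+2}$ is $O(M^22^{-k})$. Hence Fubini's theorem and \eqref{carl} give $\sum\|Z_j\|_2^2\lesssim M^2k^22^{-k}$.

By \eqref{gap} and \eqref{G},
\begin{align*}
|G_j(x)|&\lesssim M\int|K_j(v)|\big[W_j\,\delta_j(x-v)+W_j^2\,(\delta_j(x-v)+f_j^*(x))\big]dv\\
&\lesssim M^2N(\omega_j^{1/2}u_j+\omega_jf_j^*)(x).
\end{align*}
Write $g^{i+1}\lesssim g_j^*+|g^{i+1}-g^j|$. For the first part use the Cauchy--Schwarz inequality and $\sum\int\omega_j(g_j^*)^2\lesssim M^22^{-k}$. For the second use $|G_j|\lesssim M^3NZ_j$ and $\sum\|g^{i+1}-g^j\|_2^2\lesssim k^2$. This gives $\mathrm{II}\lesssim M^4Nk^22^{-k/2}$.

For $\mathrm I$, we have $\int\Var_RX_j^i\lesssim4^i\|\nabla X_j^i\|_2^2$ and
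\[
2^i|\nabla X_j^i(x)|\lesssim MNZ_j(x)+\int_{S^{d-1}}\Big|\int\kappa_{x,\theta}(r)h_j(x-r\theta)\,dr\Big|\,d\theta,
\]
where $h_j=2^i\nabla f^i$ and $\kappa_{x,\theta}(r)=r^{d-1}K_j(r\theta)F(\mu^i(x,r\theta))\one_{r>0}$. On $[2^j,2^{j+2}]$ the function $r\mapsto F(\mu^i(x,r\theta))$ has Lipschitz constant $O(M^22^{-j})$. Let $t_j=2^{j-k/2}$, and let $\bar\kappa$ be the mean of $\kappa_{x,\theta}(\cdot-t)$ over $0<t<t_j$. Then
\[
\|\kappa_{x,\theta}-\bar\kappa\|_{L^2(\R)}^2\le2\|\kappa_{x,\theta}\|_\infty\|\kappa_{x,\theta}-\bar\kappa\|_1\lesssim M^2N^22^{-j}2^{-\varepsilon k/2}.
\]
So replacing $\kappa_{x,\theta}$ by $\bar\kappa$ costs $O(MN2^{-\varepsilon k/4}\|h_j\|_2)$ in $L^2(dx)$. The replacement has the same effect as keeping $\kappa_{x,\theta}$ and replacing $h_j(y)$ by $m_{h_j}(y,y-t_j\theta)$. By \eqref{sinc}, the resulting functions have squared $L^2$ norms summing to at most a constant times
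\[
N^2\sum_j\int|\widehat{h_j}(\xi)|^2(t_j|\xi|)^{-1}d\xi\lesssim N^22^{-k/2}.
\]
Altogether $\mathrm I+\mathrm{II}\lesssim M^4Nk^22^{-\varepsilon k/4}$, and the sum over $k>\ell$ is $O(1)$.

\subsection*{Estimate for the long step}
Now $i=j-\ell$ and $i'=j+\ell$. Put
\[
\Gamma_j=\int|K_j(v)|\Gap_R\cB(\mu^i)\,dv,\qquad D_j=\int K_j(v)\Gap_RF(\mu^i)\,dv,
\]
so that $|D_j|\le\Gamma_j$. In Carleson norms, $\Gamma_j$ and $D_j$ are regarded as the terms of index $i'$. We claim that
\begin{equation}\label{Gamma}
\|\Gamma\|_{\Car}\lesssim\Lambda\ell .
\end{equation}
Let $0\le w\le1$ be $2^{-J}$-Lipschitz, equal to $1$ on $B(x_0,2^J)$ and supported in the closure of $B(x_0,2^{J+1})$. Put $e_l=\int\cB(a^l)w$, so $0\le e_l\lesssim\Lambda2^{Jd}$. Jensen's inequality and Taylor's formula along the segment give, for $|v|\le2^{j+2}$,
\begin{align*}
\cB(\mu^i(x,v))&\le m_{\cB(a^i)}(x,x-v),\\
\cB(\mu^{i'}(x,v))&\ge m_{\cB(a^{i'})}(x,x-v)-CM4^{-\ell}\beta_{i'}(x)^2 .
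\end{align*}
If $i'\le J$, a translation of length $O(2^{i'})$ changes $w$ by $O(2^{i'}2^{J(d-1)})$ in $L^1$. Therefore
\[
0\le\int\Gap_R\cB(\mu^i)\,w\le e_{j-\ell}-e_{j+\ell}+C\Lambda2^{i'}2^{J(d-1)}+CM4^{-\ell}\int\beta_{i'}^2w .
\]
The right side does not depend on $v$, so it also bounds $\int\Gamma_jw$. Sum over $j_0\le j\le J-\ell$. The differences $e_{j-\ell}-e_{j+\ell}$ telescope to at most $2\ell\sup_le_l$, and \eqref{Gamma} follows from \eqref{carl}.

Next, $\sum_j\int\Var_Rf^i=\sum_j(\|f^{j-\ell}\|_2^2-\|f^{j+\ell}\|_2^2)\le2\ell$. Also, $\Var_R(hh')\le2\Var_Rh'+2|Rh'|^2\Var_Rh$ when $|h|\le1$. By Minkowski's inequality, \eqref{gap}, \eqref{carl} and \eqref{Gamma},
\[
\mathrm I^2\lesssim\ell+\sum_j\int\Gamma_j(f_{i'}^*)^2\lesssim\Lambda\ell .
\]
By the Cauchy--Schwarz inequality, the covariance term in \eqref{G} contributes $O((\Lambda\ell)^{1/2}\ell^{1/2})$ to $\mathrm{II}$. The other term equals $D_jf^{i'}+O(2^{-\ell}\Gamma_jf_{i'}^*)$ and contributes $O(\|D\|_{\Car}+1)$. Collecting all steps, we obtain
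\[
\|(\mathsf T_jf)\|_\cJ\lesssim\Lambda^{1/2}\ell+\|D\|_{\Car}.
\]
By \eqref{Gamma} this is $O(\Lambda\ell)=O(\Lambda\log M\log N)$. For the complex product, $\Lambda^{1/2}\ell\lesssim n\log N$, and we use instead the following lemma, proved in Section \ref{sec:drift}.

\begin{lemma}\label{drift}
For the product on the polydisc, $\|D\|_{\Car}\lesssim n\log N$.
\end{lemma}

This proves Proposition \ref{dyadic}.

\subsection*{Proof of \eqref{L2max} and \eqref{L2jump}}
Let $\Omega_1=1+\Omega$, and let $\psi_j$ be the $L^1$-normalized indicator of $\{2^j<|v|\le2^{j+1}\}$. Let $L\ge1$. Suppose that $K_j$ is supported in $2^j\le|v|\le2^{j+2}$, has mean zero, and that $h(r)=r^{d-1}K_j(r\theta)\one_{r>0}$ satisfies
\begin{gather*}
\|h\|_1\lesssim\Omega_1(\theta),\qquad\|h\|_\infty\lesssim L2^{-j}\Omega_1(\theta),\\
\|h(\cdot+t)-h\|_1\lesssim L\Omega_1(\theta)(2^{-j}|t|)^\varepsilon .
\end{gather*}
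We claim that
\begin{equation}\label{LlogL}
\|(\mathsf T_jf)\|_\cJ\lesssim\fA\log(2L)\|f\|_2 .
\end{equation}
For $p\ge1$ let $E_p=\{2^{p-1}\le\Omega_1<2^p\}$ and $\lambda_p=2^{-p}+\int_{E_p}\Omega_1$. Restrict $K_j$ to the cone over $E_p$, and subtract the multiple of $\psi_j$ that restores mean zero. These pieces sum to $K_j$. After division by $C\lambda_p$ they satisfy the hypotheses of Proposition \ref{dyadic} with $N\approx L4^p$. Since $\sum p\lambda_p\lesssim1$, Lemma \ref{Jlemma}(a) gives \eqref{LlogL}. Fatou's lemma removes the restriction to finitely many $j$.

Let $c(r)=\int_{r<|v|\le1}K$ for $r\le1$, and $c(r)=-\int_{1<|v|\le r}K$ for $r>1$. The kernels
\[
K_j=K\one_{\{2^j<|v|\le2^{j+1}\}}-c(2^j)\psi_j+c(2^{j+1})\psi_{j+1}
\]
satisfy the above conditions with $L=1$. For $2^{k-1}<r\le2^k$,
\begin{equation}\label{boundary}
T_rf(x)=\sum_{j\ge k}\mathsf T_jf(x)+\int L_r(v)F(m_a(x,x-v))f(x-v)\,dv,
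\end{equation}
where $L_r=K\one_{\{r<|v|\le2^k\}}+c(2^k)\psi_k$. The last term is dominated by an average, with weight $\Omega_1$, of directional maximal functions of $f$. This proves \eqref{L2max}.

Under \eqref{canc0} we have $c=0$, so \eqref{LlogL} controls the first term of \eqref{JSW2}. For the second, divide $(2^j,2^{j+1}]$ into $2^m$ equal intervals. Let $\mathsf T_{j,m,p}$ be the operator obtained by restricting $K$ to radii in the $p$th interval. Apply \eqref{LlogL} with $L=2^m$ to $\pm2^m$ times these kernels, and average over the signs. For each $p$ this gives
\[
\Big(\sum_j\|\mathsf T_{j,m,p}f\|_2^2\Big)^{1/2}\lesssim\fA(m+1)2^{-m}\|f\|_2 .
\]
By Lemma \ref{RM} and continuity in $r$, the second term of \eqref{JSW2} has $L^2$ norm $O(\fA\sum_m(m+1)2^{-m/2}\|f\|_2)$. This proves \eqref{L2jump}.

\section{Weak type $(1,1)$ boundedness: Proof of Theorems \ref{main} and \ref{nonlinear}}

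Let $f=g+\sum_{Q\in\cQ}b_Q$ be the Calder\'on--Zygmund decomposition at height $\alpha$. The cubes $Q$ are dyadic and disjoint, $b_Q$ is supported in $Q$ and has mean zero, and
\[
\|b_Q\|_1\lesssim\alpha|Q|,\qquad\sum_Q|Q|\le\|f\|_1/\alpha,\qquad\|g\|_2^2\lesssim\alpha\|f\|_1 .
\]
Let $b=\sum b_Q$, and let $b_j$ be the sum over the cubes of side $2^j$. We have
\[
T^*f\le T^*g+V_2(T_rb),\qquad\lambda\,\cN_\lambda(T_rf)^{1/2}\le\lambda\,\cN_{\lambda/2}(T_rg)^{1/2}+2V_2(T_rb).
\]
By \eqref{L2max} and \eqref{L2jump}, the terms involving $g$ exceed $\fA\alpha$ on a set of measure $O(\|f\|_1/\alpha)$. So \eqref{weakmax} and \eqref{weakjump} will follow from
\begin{equation}\label{bad}
\Big|\Big\{x\notin\bigcup_Q7Q:V_2(T_rb(x))>C\fA\alpha\Big\}\Big|\lesssim\|f\|_1/\alpha .
\end{equation}
Off $\bigcup7Q$ we have $T_rb=\sum_{s\ge1}u_s[K]$, where
\[
u_s[K](r,x)=\sum_j\int_{\substack{2^j<|x-y|\le2^{j+1}\\|x-y|>r}}K(x-y)F(m_a(x,y))b_{j-s}(y)\,dy .
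\]
Taking absolute values gives
\begin{equation}\label{trivial}
\|V_2(u_s[K])\|_1\lesssim\|\Omega\|_{1}\sum_Q\|b_Q\|_1 .
\end{equation}
The following estimate is proved in the next section.

\begin{proposition}\label{decay}
There are $c,C_1>0$, depending only on $d$ and $\varepsilon$, with the following property. If $K$ satisfies \eqref{size} and \eqref{reg} with $\Omega\le N$, where $N\ge2$, then for $s\ge2$
\[
|\{V_2(u_s[K])>2^{-cs}\alpha\}|\lesssim(MN)^{C_1}2^{-cs}\|f\|_1/\alpha .
\]
\end{proposition}

Let $N_s=2^{cs/(4C_1)}$, and choose $s_0\approx\log M$, $s_0\ge2$, so that $N_s\ge M$ for $s>s_0$. Let $K^{(s)}$ be the restriction of $K$ to the directions where $\Omega\le N_s$. By \eqref{trivial}, the sum
\[
\sum_{s\le s_0}V_2(u_s[K])+\sum_{s>s_0}V_2(u_s[K-K^{(s)}])
\]
has $L^1$ norm at most a constant times $\big(s_0+\sum_s\int_{\Omega>N_s}\Omega\big)\|f\|_1\lesssim\fA\|f\|_1$. By Proposition \ref{decay}, $\sum_{s>s_0}V_2(u_s[K^{(s)}])\lesssim\alpha$ outside a set of measure $O(\sum_s2^{-cs/2}\|f\|_1/\alpha)$. This proves \eqref{bad}.

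For \eqref{weakvar}, let $\lambda_i=2^{-i}\alpha$ for $i\ge0$. By \eqref{weakjump}, the set where $\cN_{\lambda_i}(T_rf)>\frac122^{i(q+2)/2}$ has measure $O(2^{-i(q-2)/4}\fA\|f\|_1/\alpha)$. Outside the union of these sets, $\cN_\alpha=0$ and $V_q^q\le\sum_{i\ge1}(2\lambda_i)^q\cN_{\lambda_i}\lesssim_q\alpha^q$. Both theorems follow.

\begin{proof}[Proof of Corollary \ref{cor}]
The $L^p$ bounds follow from \eqref{weakmax} and \eqref{L2max} by interpolation and duality, since the transpose of $T_r$ has the same form. For convergence it suffices, by \eqref{weakmax}, to take $f\in C_c$. By \eqref{LlogL}, the sum in \eqref{boundary} has finitely many $\lambda$-jumps for every $\lambda$ at almost every point, so it converges as $k\to-\infty$. At a Lebesgue point $x$ of $a$, the mean of $|m_a(x,x-v)-a(x)|$ over $|v|\le4r$ tends to $0$. This function is bounded and $\Omega$ is integrable, so the last term of \eqref{boundary} is $c(r)F(a(x))f(x)+o(1)$.
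\end{proof}

\section{Proof of Proposition \ref{decay}}

By \eqref{trivial} we may assume that $\cQ$ is finite. Put $k=\lfloor s/2\rfloor$. We need two lemmata, proved in the next two sections. The first is a version of the main estimate of \cite{Se96} for kernels that depend arbitrarily on $y$.

\begin{lemma}\label{micro}
Let $H_j\in\cK_j(N)$ and $|w_j|\le|b_{j-s}|$, and write $H_jw_j(x)=\int H_j(x,y)w_j(y)\,dy$. Then $\sum_j(I-P_{j-k})H_jw_j=U+U'$, where
\[
\|U\|_2^2\lesssim N^22^{-k/2}\alpha\sum_j\|w_j\|_1,\qquad\|U'\|_1\lesssim N2^{-\varepsilon k/2}\sum_j\|w_j\|_1 .
\]
\end{lemma}

\begin{lemma}\label{smooth}
Let $\cE=\sum_j\cE_j$, where
\[
\cE_j(x)=2^{-jd}\int_{|x-y|\le2^{j+1}}|m_{a-a^{j-k}}(x,y)|\,|b_{j-s}(y)|\,dy .
\]
Then $\|\cE\|_2^2\lesssim M^32^{-\varepsilon k/(4d)}\alpha\|f\|_1$.
\end{lemma}

Let $\kappa=\lceil\varepsilon s/16\rceil$. Divide each $(2^j,2^{j+1}]$ into $2^\kappa$ equal intervals, and let $K_{j,p}$ be the restriction of $K$ to radii in the $p$th one. Let $\widetilde T_{j,p}$ have the kernel $K_{j,p}(x-y)F(m_{a^{j-k}}(x,y))$. First replace $a$ by $a^{j-k}$ in the $j$th term of $u_s[K]$. Then separate the variation inside the small intervals from the variation along their endpoints. This gives
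\begin{equation}\label{split}
V_2(u_s[K])\lesssim MN\cE+\mathcal S+\sum_p\mathcal V_p,
\end{equation}
where
\[
\mathcal S^2=\sum_{j,p}(|K_{j,p}|*|b_{j-s}|)^2,\qquad\mathcal V_p=V_2\Big(\sum_{j\ge l}\widetilde T_{j,p}b_{j-s}:l\in\Z\Big).
\]

\subsection*{Estimate for $\mathcal S$}
The cubes of side $2^{j-s}$ meeting a translate of the support of $K_{j,p}$ have total measure $O(2^{jd-\kappa})$. So $\||K_{j,p}|*|b_{j-s}|\|_\infty\lesssim N2^{-\kappa}\alpha$, and
\begin{equation}\label{short}
\|\mathcal S\|_2^2\lesssim N^22^{-\kappa}\alpha\|f\|_1 .
\end{equation}

\subsection*{Estimate for $\mathcal V_p$}
Let $\Theta(t)=t^2/(1+t)$. This function is increasing and convex, $\Theta(t)\le\min(t,t^2)$, and $\Theta(Lt)\le L^2\Theta(t)$ for $L\ge1$. In particular $\Theta(t_1+\dots+t_L)\le L\sum\Theta(t_i)$.

Let $|\epsilon_j|\le1$, with $\epsilon_j$ constant on dyadic cubes of side $2^j$. We claim that
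\begin{equation}\label{signs}
\int\Theta\Big(\frac1\alpha\Big|\sum_j\epsilon_j\widetilde T_{j,p}b_{j-s}\Big|\Big)\lesssim M^4N^22^{-\varepsilon s/4}\frac{\|f\|_1}\alpha .
\end{equation}
Let $H_j$ be the kernel of $\epsilon_j\widetilde T_{j,p}$. On a ray from $y$, and at radii comparable to $2^j$, the factor $\epsilon_j$ has $O(1)$ jumps and the factor $F(m_{a^{j-k}})$ has Lipschitz constant $O(M^22^{-j})$. Hence $H_j\in\cK_j(CM^2N)$, and Lemma \ref{micro} handles $\sum_j(I-P_{j-k})H_jb_{j-s}$. The kernel of $P_{j-k}H_j$ is
\[
\int2^{-(j-k)d}\phi\big(2^{k-j}(x-y-v)\big)\,\epsilon_j(y+v)\,K_{j,p}(v)\,F(m_{a^{j-k}}(y+v,y))\,dv .
\]
Let $y$ move within a cube of side $2^{j-s}$. The three factors that depend on $y$ change this kernel in $L^1(dx)$ by $O(N2^{k-s})$, $O(N2^{-s})$ and $O(M^2N2^{k-s})$ respectively. As $\int b_Q=0$, we get $\sum_j\|P_{j-k}H_jb_{j-s}\|_1\lesssim M^2N2^{-s/2}\|f\|_1$. This proves \eqref{signs}.

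Call a dyadic cube $I$ of side $2^j$ \emph{active} if $7I$ contains a cube of $\cQ$ of side $2^{j-s}$. The function $\widetilde T_{j,p}b_{j-s}$ vanishes on the other dyadic cubes of side $2^j$. The active cubes have total measure $O(2^{sd}\|f\|_1/\alpha)$. Let $L=(d+1)s$, and let $E_s$ be the set of points lying in more than $2^L$ active cubes. Then $|E_s|\lesssim2^{-s}\|f\|_1/\alpha$.

The \emph{generation} of an active cube is the number of active cubes containing it. Let $Y_t$ be the sum of $\one_I\widetilde T_{j,p}b_{j-s}$ over the active cubes $I$ of generation $t$, where $2^j$ is the side of $I$. The active cubes containing a given point, listed by decreasing size, have generations $1,2,\dots$. So off $E_s$, $\mathcal V_p$ is at most the $2$-variation of the partial sums of $Y_1+\dots+Y_{2^L}$.

By Lemma \ref{RM}, this variation is bounded by a constant times a sum of $L+1$ square functions of block sums. By Khintchine's inequality, each square function is bounded by a constant times the expectation of $|\sum_t\pm Y_t|$, with independent signs on the blocks. Each signed sum has the form in \eqref{signs}. Convexity of $\Theta$ therefore gives
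\begin{equation}\label{long}
\int_{\R^d\setminus E_s}\Theta(\mathcal V_p/\alpha)\lesssim s^2M^4N^22^{-\varepsilon s/4}\|f\|_1/\alpha .
\end{equation}

Summing over $p$ inside $\Theta$ costs a factor $4^\kappa\lesssim2^{\varepsilon s/8}$. From \eqref{split}, \eqref{short}, \eqref{long} and Lemma \ref{smooth}, we obtain, for some $c\in(0,1)$,
\[
\int_{\R^d\setminus E_s}\Theta\big(V_2(u_s[K])/\alpha\big)\lesssim(MN)^52^{-3cs}\|f\|_1/\alpha .
\]
Since $\Theta(2^{-cs})\ge2^{-2cs-1}$, Chebyshev's inequality completes the proof. \qed

\section{Proof of Lemma \ref{micro}}

We may take $N=1$. Let $\delta=2^{-k/2}$. Choose a maximal $\delta$-separated set of unit vectors $\nu$, and partition the sphere into measurable sets $\Sigma_\nu\subset B(\nu,\delta)$. Let $H_j^\nu$ be the part of $H_j$ where $(x-y)/|x-y|\in\Sigma_\nu$, and put
\[
U_\nu=\sum_j(I-P_{j-k})H_j^\nu w_j .
\]
Let $\zeta$ be smooth and supported in $\frac12\le|\xi|\le2$, with $\sum_l\zeta(2^l\xi)=1$ for $\xi\neq0$. Let $\chi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Let $G_\nu$ be the Fourier multiplier with symbol
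\[
\sum_l\zeta(2^l\xi)\,\chi\Big(\frac{2^l\xi\cdot\nu}{4\delta}\Big).
\]
We set $U=\sum_\nu G_\nu U_\nu$ and $U'=\sum_\nu(I-G_\nu)U_\nu$.

\subsection*{Estimate for $U$}
The symbol of $G_\nu$ is bounded and supported where $|\xi\cdot\nu|\lesssim\delta|\xi|$. A given $\xi\ne0$ lies in $O(\delta^{2-d})$ of these sets, so $\|U\|_2^2\lesssim\delta^{2-d}\sum_\nu\|U_\nu\|_2^2$.

Fix $\nu$. Let $\tau_j$ be the tube centred at $0$ with axis $\nu$, length $C2^j$ and width $C\delta2^j$, and let $h_j=2^{-jd}\one_{\tau_j}$. Since $2^{j-k}\le\delta2^j$, we have $|U_\nu|\lesssim\sum_jh_j*|w_j|$. For $i\le j$ we have $h_j*h_i\lesssim\delta^{d-1}2^{-jd}\one_{2\tau_j}$. The cubes of $\cQ$ that carry $w_i$, $i\le j$, are disjoint and have side at most $\delta2^j$. Hence $\sum_{i\le j}\int_{y+2\tau_j}|w_i|\lesssim\alpha\delta^{d-1}2^{jd}$ for every $y$. Therefore
\[
\|U_\nu\|_2^2\lesssim\sum_j\int|w_j|\sum_{i\le j}h_j*h_i*|w_i|\lesssim\delta^{2(d-1)}\alpha\sum_j\|w_j\|_1 .
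\]
There are $O(\delta^{1-d})$ directions, so $\|U\|_2^2\lesssim\delta\alpha\sum\|w_j\|_1$.

\subsection*{Estimate for $U'$}
In polar coordinates, $H_j^\nu w_j$ is the integral, with respect to $w_j(y)\,dy\,d\theta$ on $\R^d\times\Sigma_\nu$, of the measures
\[
\sigma_{y,\theta}:\psi\mapsto\int\psi(y+r\theta)h(r)\,dr,\qquad h(r)=r^{d-1}H_j(y+r\theta,y)\one_{r>0}.
\]
On the support of $\zeta(2^l\xi)(1-\chi(2^l\xi\cdot\nu/4\delta))$ we have $|2^l\xi\cdot\theta|\ge2\delta$ for $\theta\in\Sigma_\nu$. So the symbol of $(I-G_\nu)(I-P_{j-k})$ is the sum over $l$ of
\[
\Big[\zeta(2^l\xi)\big(1-\widehat\phi(2^{j-k}\xi)\big)\Big]\Big[1-\chi\Big(\frac{2^l\xi\cdot\nu}{4\delta}\Big)\Big]\Big[1-\chi\Big(\frac{2^l\xi\cdot\theta}{\delta}\Big)\Big].
\]
The first factor has a kernel of $L^1$ norm $O(\min(1,2^{j-k-l}))$. The second is the Fourier transform of a measure of norm $O(1)$. The third acts on $\sigma_{y,\theta}$ by subtracting from $h$ its mollification at scale $2^l/\delta$, which leaves a measure of norm $O((2^{l-j}/\delta)^\varepsilon)$. Since $\varepsilon<1$,
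\[
\|(I-G_\nu)(I-P_{j-k})\sigma_{y,\theta}\|\lesssim\sum_l\min(1,2^{j-k-l})(2^{l-j}/\delta)^\varepsilon\lesssim2^{-\varepsilon k/2}.
\]
Integrate in $y$ and $\theta$, and sum over $j$ and $\nu$. \qed

\section{Proof of Lemma \ref{smooth}}

Let $\tau=2^{-\varepsilon k/(4d)}$. We first show that, for all $x_0$ and $J$,
\begin{equation}\label{local}
\int_{B(x_0,2^{J+1})}\sum_{j\le J}\cE_j\lesssim M^2\tau\alpha2^{Jd}.
\end{equation}
On this ball we may replace $|b_{j-s}|$ by $w_j=|b_{j-s}|\one_{B(x_0,2^{J+2})}$, and $\sum_{j\le J}\|w_j\|_1\lesssim\alpha2^{Jd}$. As $d'\le M$, it suffices to prove the bound $M\tau\alpha2^{Jd}$ for real-valued $a$ with $|a|\le M$.

Let $\sigma_j(y,\theta,r)$ be the sign of $m_{a-a^{j-k}}(y+r\theta,y)$. By polar coordinates and Fubini's theorem, the left side of \eqref{local} is at most
\[
\sum_{j\le J}\int w_j(y)\int_{S^{d-1}}\int_0^{2^{j+1}}h_j(y,\theta,t)\,(a-a^{j-k})(y+t\theta)\,dt\,d\theta\,dy,
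\]
where
\[
h_j(y,\theta,t)=2^{-jd}\int_t^{2^{j+1}}\sigma_j(y,\theta,r)\,r^{d-2}\,dr .
\]
However rough $\sigma_j$ may be, the supremum and the total variation of $h_j$ in $t$ are $O(2^{-j})$. The range $t<\tau2^j$ thus contributes $O(M\tau\alpha2^{Jd})$. The rest equals
\[
\int a\sum_{j\le J}(I-P_{j-k})H_jw_j,\qquad H_j(y+t\theta,y)=t^{1-d}h_j(y,\theta,t)\one_{\{\tau2^j\le t\le2^{j+1}\}},
\]
and $H_j\in\cK_j(C\tau^{1-d})$. The sum is supported in $B(x_0,2^{J+4})$. By Lemma \ref{micro} and the Cauchy--Schwarz inequality on this ball, the integral is $O(M\tau^{1-d}2^{-\varepsilon k/4}\alpha2^{Jd})=O(M\tau\alpha2^{Jd})$. This proves \eqref{local}.

Finally, $\cE_j(x)\le2M2^{-jd}\int_{B(x,2^{j+1})}|b_{j-s}|$. By \eqref{local},
\begin{align*}
\|\cE\|_2^2\le2\sum_j\int\cE_j\sum_{i\le j}\cE_i&\lesssim M\sum_j\int|b_{j-s}(y)|\,2^{-jd}\int_{B(y,2^{j+1})}\sum_{i\le j}\cE_i(x)\,dx\,dy\\
&\lesssim M^3\tau\alpha\|f\|_1 .
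\end{align*}
This proves the lemma. \qed

\section{Proof of Lemma \ref{drift}}\label{sec:drift}

Recall that $\rho(u)=1+n-|u|^2$. On the polydisc, $|\rho(u)-\rho(u')|\le2\sqrt n|u-u'|$. By \eqref{Fsize}, $|F'|\lesssim\sqrt ne^{-\rho/2}$ and $\|F''\|\lesssim ne^{-\rho/2}$. Thus
\begin{equation}\label{near}
\|F''(u')\|\lesssim n\rho(u)^{-2}\qquad\text{if }4\sqrt n|u'-u|\le\rho(u).
\end{equation}
It follows that, for all $u,u'$ in the polydisc,
\begin{equation}\label{taylor}
|F(u')-F(u)-F'(u)(u'-u)|\lesssim n\rho(u)^{-2}|u'-u|^2 .
\end{equation}
Indeed, let $t=\sqrt n|u'-u|/\rho(u)$. If $t\le1/4$, use \eqref{near}. Otherwise the left side is $O(1+t)=O(t^2)$.

We split the long step as
\[
D_j=R_{j+2,j+\ell}D_j^0+\sum_{i=j+2}^{j+\ell-1}R_{i+1,j+\ell}D_{j,i},
\]
where
\[
D_j^0=\int K_j(v)\Gap_{R_{j-\ell,j+2}}F(\mu^{j-\ell})\,dv,\qquad D_{j,i}=\int K_j(v)\Gap_{R_i}F(\mu^i)\,dv .
\]
The outer operators average over distances at most $2^{j+\ell}$. So it suffices to prove $\|\Delta\|_{\Car}\lesssim n\log N$ for $\Delta_i=|D_i^0|+\sum_{j\le i-2}|D_{j,i}|$.

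Let $Q$ be a dyadic cube of side $2^i$, and let $Q'=2^5Q$ and $Q''=2^7Q$. Let $u_Q$ be the mean of $a$ on $Q''$, and let $\rho_Q=\rho(u_Q)$. Since $|a|^2\le n$,
\begin{equation}\label{variance}
\int_{Q''}|a-u_Q|^2\le\rho_Q|Q''| .
\end{equation}
Define
\begin{align*}
\sigma_Q^2={}&\sup_{Q'}\big(|a^i-u_Q|^2+4^i|\nabla a^i|^2\big)\\
&+\frac1{|Q|}\int_{Q'}\int|K_i(v)|\,|\mu^{i-\ell}(z,v)-a^i(z)|^2\,dv\,dz .
\end{align*}
If $a$ is replaced by an $L^2$ function, then $\sum_Q\sigma_Q^2|Q|\lesssim\log N\,\|a\|_2^2$, with a constant independent of $n$. For the supremum term, apply to each coordinate Bessel's inequality for bounded functions of mean zero and bounded variation adapted to the cubes $Q''$. For the integral term use Plancherel's theorem, since \eqref{sinc} gives
\[
\int|K_i(v)|\,\Big|\widehat\phi(2^{i-\ell}\xi)\int_0^1e^{-\sqrt{-1}\,tv\cdot\xi}dt-\widehat\phi(2^i\xi)\Big|^2dv\lesssim\min\Big(2^i|\xi|,\,1,\,\frac N{2^i|\xi|}\Big),
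\]
and the sum of the right side over $i$ is $O(\log N)$. The number $\sigma_Q$ depends only on $a$ in $Q''$, and is unchanged when a constant is added to $a$. By \eqref{variance}, every dyadic cube $Q_1$ therefore satisfies
\begin{equation}\label{pack}
\sum_{Q\subset Q_1}\sigma_Q^2|Q|\lesssim\rho_{Q_1}|Q_1|\log N .
\end{equation}

Affine functions have no gap. So \eqref{taylor} with $u=u_Q$, together with Jensen's inequality, gives $|\Gap_RF(h)|\lesssim n\rho_Q^{-2}R|h-u_Q|^2$. Hence
\[
\int_Q|D_i^0|\lesssim n\rho_Q^{-2}\sigma_Q^2|Q| .
\]
Next let $x\in Q$ and $j\le i-2$. Use $\int K_j=0$ and \eqref{deriv}, with $F$ in place of $\Psi$. All averages of $a$ that occur lie within $\sigma_Q$ of $u_Q$. Thus $|D_{j,i}(x)|$ is at most $C2^{j-i}\sigma_Q$ times the oscillation of $F'$ on the part of the polydisc within $\sigma_Q$ of $u_Q$. If $4\sqrt n\sigma_Q\le\rho_Q$, then \eqref{near} gives $|D_{j,i}(x)|\lesssim2^{j-i}n\rho_Q^{-2}\sigma_Q^2$. Otherwise we also use $|D_{j,i}|\le2$, and get
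\[
|D_{j,i}(x)|\lesssim\min(1,2^{j-i}\sqrt n\sigma_Q)\le(2^{j-i}\sqrt n\sigma_Q)^{1/2}\lesssim2^{(j-i)/2}n\rho_Q^{-3/2}\sigma_Q^2 .
\]
Summing in $j$ yields $\int_Q\Delta_i\lesssim n\rho_Q^{-3/2}\sigma_Q^2|Q|$.

Fix a dyadic cube $Q_0$. For $p\ge1$, apply \eqref{pack} to the maximal cubes among those $Q\subset Q_0$ with $2^{p-1}\le\rho_Q<2^p$. This gives
\[
\sum_{Q\subset Q_0}\rho_Q^{-3/2}\sigma_Q^2|Q|\lesssim\sum_{p\ge1}2^{-3p/2}\,2^p|Q_0|\log N\lesssim|Q_0|\log N ,
\]
and the lemma follows. \qed

\section{Sharpness: Proof of Theorem \ref{sharp}}

\subsection*{Real symbols}
Choose an open circular cone $\Sigma$ on which $K(x)\ge c_0|x|^{-d}$, with $c_0>0$. Let $h=n^{-1/(8d)}$, $\delta=h^{4d}=n^{-1/2}$ and $Y=h\Z^d\cap B(0,2)$. Let $a=0$ on the sets
\[
\{z:\delta\le|z-y|\le2\delta,\ z-y\notin\Sigma\},\qquad y\in Y,
\]
and $a=1$ elsewhere. Let $G$ be the set of $x\in B(0,1)$ such that $\operatorname{dist}(x,Y)>h/10$ and, for each $y\in Y$, we have $x-y\notin\partial\Sigma$ and the segment $[x,y]$ misses the balls $B(y',3\delta)$, $y'\in Y\setminus\{y\}$. The last requirement removes a set of measure $O(h^{-2d}(\delta/h)^{d-1})=o(1)$. So $|G|\gtrsim1$ for large $n$.

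Let $x\in G$ and $y\in Y$, and let $z$ be close enough to $y$. If $x-y\in\Sigma$, then $m_a(x,z)=1$. Otherwise $0\le m_a(x,z)\le1-\delta/4$. Put $r=h/20$ and $f_\tau=h^d\sum_{y\in Y}\one_{B(y,\tau)}/|B(y,\tau)|$, so that $\|f_\tau\|_1\lesssim1$. For $x\in G$,
\[
\liminf_{\tau\to0}T_r[a,\dots,a]f_\tau(x)\ge c_0h^d\sum_{\substack{y\in Y\\x-y\in\Sigma}}|x-y|^{-d}-C_Ke^{-\sqrt n/4}\log\frac1h\ge c_K\log n .
\]
Part (i) follows from Fatou's lemma.

\subsection*{Complex symbols}
Let $\mathsf r(t)=\sgn\sin2\pi t$ and $\bar{\mathsf r}(\omega,w)=\int_0^1\mathsf r(\omega-tw)\,dt$. The function $\Psi(w)=\int_0^1\cos\bar{\mathsf r}(\omega,w)\,d\omega$ is continuous, and $\Psi(1)=1>\cos1=\Psi(0)$. Take a nonnegative smooth bump concentrated near the first coordinate vector, and subtract its reflection under $v_1\leftrightarrow v_2$. We obtain $\kappa\in C_c^\infty(\{\frac12<|v|<2\})$ which is odd under this reflection and satisfies $c_*=\int\kappa(v)\Psi(v_1)\,dv>0$.

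For integers $1\le p_1<\dots<p_n$ to be chosen, let $\kappa_k=2^{p_kd}\kappa(2^{p_k}\cdot)$ and $K=\sum_{k=1}^n\kappa_k$. This is a Calder\'on--Zygmund kernel satisfying \eqref{size}--\eqref{canc0} with uniform constants. Put $S_0=0$ and
\[
S_k(x)=S_{k-1}(x)+\begin{cases}\mathsf r(2^{p_k}x_1)&\text{if }\cos S_{k-1}(x)>0,\\ \mathsf r(2^{p_k}x_2)&\text{otherwise}.\end{cases}
\]
Then $S_k$ is constant on open dyadic cubes of side $2^{-p_k-1}$, and on $[0,1]^d$ it is a simple random walk. In particular
\[
\int_{[0,1]^d}|\cos S_k|\ge\int_{[0,1]^d}\cos^2S_k=\tfrac12\big(1+(\cos2)^k\big)>\tfrac14 .
\]
For $k\le l$ let
\[
I_{k,l}=\int_{[0,1]^d}\int\kappa_k(v)\,m_{\exp(iS_l/n)}(x,x-v)^n\,dv\,dx .
\]
Fix $p_1,\dots,p_{l-1}$ and let $p_l\to\infty$. On a fixed segment with $v_1v_2\ne0$, the factor $\exp(i(S_l-S_{l-1})/n)$ converges weakly to $\cos\frac1n$. Hence $I_{k,l}\to(\cos\frac1n)^nI_{k,l-1}$ for $k<l$.

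For $k=l$, the function $S_{l-1}$ is constant on the segment, except for $x$ in a set whose measure tends to $0$. Replacing $x_1$ by $x_2$ in the definition of $S_l$ reverses the sign of the mean contribution, because $\kappa$ is odd under the reflection. Thus
\[
I_{l,l}\to c_n\int_{[0,1]^d}e^{iS_{l-1}}\sgn\cos S_{l-1},
\]
where
\[
c_n=\int\kappa(v)\int_0^1\Big(\cos\tfrac1n+i\sin\tfrac1n\;\bar{\mathsf r}(\omega,v_1)\Big)^nd\omega\,dv .
\]
Since $\bar{\mathsf r}(\omega+\frac12,w)=-\bar{\mathsf r}(\omega,w)$, the number $c_n$ is real, and $c_n\to c_*$ as $n\to\infty$. Choose $p_1,\dots,p_n$ successively so that all these limits are attained to within $n^{-2}$. For large $n$,
\[
\operatorname{Re}\sum_{k=1}^nI_{k,n}\ge\tfrac n4\,c_n\big(\cos\tfrac1n\big)^{n^2}-1\gtrsim n .
\]
Take $a=\exp(iS_n/n)$, $f=\one_{[-1,2]^d}$ and $r<2^{-p_n-1}$. Then $\int_{[0,1]^d}|T_r[a,\dots,a]f|\gtrsim n$, which gives the lower bound on every $L^p$. By \eqref{L2max}, the same function has $L^2$ norm $O(n)$. The Paley--Zygmund inequality then shows that its modulus exceeds $cn$ on a set of measure at least $c$. This proves (ii). \qed

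\end{document}
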